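\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}

\title{Stable Hamiltonian structures without closed orbits\\ on simply connected manifolds}
\author{Claude}
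\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Taubes proved the Weinstein conjecture for stable Hamiltonian structures on all closed three-manifolds other than torus bundles over the circle. We show that this result does not extend to higher dimensions. In each odd dimension at least seven, every finitely presented group, including the trivial one, is the fundamental group of a closed manifold carrying a stable Hamiltonian structure without closed Reeb orbits. In dimension five, we give an example on a manifold that does not fiber over the circle. The examples of dimension at least seven contain split confoliations of Cardona and Gironella, and avoid closed orbits by a drift along their closed characteristic leaves. As an application, we obtain Hamiltonians with an interval of stable, simply connected energy levels that carry no periodic orbit.
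\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Context}

A \emph{stable Hamiltonian structure} on a $(2n+1)$-manifold is a pair $(\lambda,\omega)$ of a one-form and a closed two-form such that $\lambda\wedge\omega^n$ is a volume form and $\ker\omega\subset\ker\d\lambda$. Its \emph{Reeb field} is the vector field $R$ with $\iota_R\omega=0$ and $\lambda(R)=1$. These structures appear on the stable energy levels of Hofer and Zehnder \cite{HZ}, and they are the setting of compactness in symplectic field theory \cite{BEHWZ}; see \cite{CV} for their foundations. Every contact form $\alpha$ gives an example, namely $(\alpha,\d\alpha)$.

The Weinstein conjecture \cite{Wei} predicts that the Reeb field of a contact form on a closed manifold has a closed orbit. For stable Hamiltonian structures, some hypothesis on the manifold is needed, because the suspension of an irrational translation of $\T^2$ is stable. In dimension three, Hutchings and Taubes \cite[Theorem 1.1]{HT}, building on \cite{Tau}, found such a hypothesis: a closed connected oriented three-manifold carrying a stable Hamiltonian structure without closed Reeb orbits must be a $\T^2$-bundle over $S^1$. The corresponding problem in higher dimensions is the following.

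\begin{question*}
Let $M$ be a closed manifold of dimension $2n+1\geq5$ that does not fiber over the circle, for instance a simply connected one. Does every stable Hamiltonian structure on $M$ have a closed Reeb orbit?
\end{question*}

To our knowledge, this has remained open in each of these dimensions, and the known examples without closed orbits all fiber over the circle. They include mapping tori of symplectomorphisms without periodic points, Zehnder's tori \cite{Zeh}, the torus bundles of \cite{HT}, and the energy levels found by Usher \cite{Ush} in many closed symplectic manifolds. Ginzburg and Herman \cite{Gin95,Gin97,Her} constructed spheres in $\R^{2n}$, $n\geq 3$, without closed characteristics. These are not stable, since a closed stable hypersurface in $\R^{2n}$ always has a closed characteristic \cite[Section 4.3]{HZ}.

\subsection{Split confoliations and closed orbits}

Our examples are related to the work of Cardona and Gironella \cite{CG} on confoliations in high dimensions. Their central local model is a product $U\times Y$ of a contact manifold $(U,\xi_U)$ and a closed symplectic manifold $Y$, with the hyperplane field $\xi_U\oplus TY$. We call it a \textbf{split confoliation}. The slices $\{p\}\times Y$ are the leaves of its characteristic foliation.

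They show that rigidity properties of $U$ survive in $U\times Y$ if the ambient two-form is \emph{transversely-exact}, that is, equal to a form pulled back from $Y$ plus the differential of a one-form vanishing on the slices. Under this hypothesis, they use a bordered Legendrian open book in $U$ to obstruct fillings, and to find closed orbits of stable Hamiltonian structures \cite[Theorems 1.1 and 1.7]{CG}. They also construct stable Hamiltonian structures on open books whose page fills a confoliation \cite[Proposition 1.10]{CG}.

The same model appears in our examples of dimension at least seven (Remark \ref{rmk:split}), but transverse exactness fails. If $Y$ is a torus, a term in $H^1(U)\otimes H^1(Y)$ can be added to the two-form without changing the hyperplane field or losing stability. The Reeb flow then drifts along the closed leaves, and an irrational drift opens up all the orbits that pair non-trivially with the chosen class in $H^1(U)$.

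By itself, this only produces manifolds with large first cohomology. To remove it, we modify the open book construction of \cite{CG}, replacing the disk normal to the binding by a second filling. The resulting manifold has two halves. Each half uses its own cohomology classes to prevent closed orbits, and the loops detected by these classes bound in the other half.

\subsection{Main results}

We call a stable Hamiltonian structure \textbf{aperiodic} if its Reeb field has no closed orbit. All objects in this paper are $C^\infty$. Our main theorem shows that, from dimension seven on, aperiodicity puts no restriction on the fundamental group.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $G$ be a finitely presented group. There is a closed connected $(2n+1)$-manifold with fundamental group $G$ that carries an aperiodic stable Hamiltonian structure. In particular, there are simply connected examples in every odd dimension at least seven.
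\end{theorem}

The manifold is the boundary of a product $W_1\times W_2$, with its corner rounded. Each factor is a symplectic manifold whose boundary is stable and aperiodic, and $W_1$ is simply connected. The work consists in finding the factors, and in checking that stability and aperiodicity survive the rounding.

\begin{remark}\label{rmk:credit}
The factors are four-dimensional, up to a product with a projective space, and they are not essentially new. Irrational linear flows on $\T^3$ are the examples of \cite{Zeh}, and they bound symplectic manifolds by Eliashberg's filling theorem \cite{Eli}. Usher \cite{Ush} used symplectic sums to place such flows in closed symplectic four-manifolds with arbitrary fundamental group. His is the closest earlier work. There the prescribed group is that of the ambient manifold, while in Theorem \ref{thm:main} it is that of the energy level.
\end{remark}

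A different construction answers the question above in the remaining dimension.

\begin{theorem}\label{thm:five}
There is a closed connected five-manifold that does not fiber over the circle and carries an aperiodic stable Hamiltonian structure.
\end{theorem}

Hence three is the only dimension greater than one in which an aperiodic stable Hamiltonian structure forces a fibration over the circle.

\medskip

We give two applications of the proof of Theorem \ref{thm:main}. The first says that, in our simply connected examples, \textbf{aperiodicity is generic in cohomology}. We call a vector in a real vector space with a rational structure \emph{projectively rational} if it is a real multiple of a rational vector.

\begin{prop}\label{prop:generic}
For each $n\geq3$, there are a closed simply connected $(2n+1)$-manifold $M$, a one-form $\lambda$ on it, a non-empty open set $\cU\subset H^2(M;\R)$, and surjective linear maps $r_1,r_2\colon H^2(M;\R)\to\R^3$ defined over $\Q$, with the following properties.
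\begin{enumerate}
\item There is a smooth family of stable Hamiltonian structures $(\lambda,\omega_a)$, $a\in\cU$, with $[\omega_a]=a$.
\item The structure $(\lambda,\omega_a)$ has a closed Reeb orbit if and only if $r_1(a)$ or $r_2(a)$ is projectively rational. In particular, it is aperiodic outside a countable union of subspaces of codimension two.
\item The classes $a$ for which $(\lambda,\omega_a)$ is aperiodic and the periods of $a$ span a two-dimensional vector space over $\Q$ are dense in $\cU$.
\end{enumerate}
\end{prop}

The second concerns \textbf{almost existence of periodic orbits}. In $\R^{2n}$, almost every compact regular level of a Hamiltonian carries a periodic orbit \cite[Section 4.2]{HZ}. The examples of \cite{Zeh,Ush} show that this fails in other symplectic manifolds. It can fail even if the levels are simply connected.

\begin{corollary}\label{cor:levels}
In each even dimension at least eight, there are a closed simply connected symplectic manifold and a smooth function $H$ on it such that, for every $c\in(0,1)$, the level $H^{-1}(c)$ is a non-empty, regular, simply connected, stable hypersurface without closed characteristics.
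\end{corollary}

\begin{remark}\label{rmk:limits}
In all our aperiodic examples, the class $[\omega]$ is not projectively rational. We therefore prove nothing about the Weinstein conjecture for contact forms, or about stable Hamiltonian structures on spheres. The last item of Proposition \ref{prop:generic} shows that the smallest possible amount of irrationality is enough. We also do not know whether there are simply connected examples in dimension five.
\end{remark}

\subsection*{Organization of the paper}

Section \ref{sec:stable} describes the drift in the split model and the gluing construction. The four-dimensional factors are built in Section \ref{sec:blocks}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:applications} is devoted to Proposition \ref{prop:generic} and Corollary \ref{cor:levels}. The proof of Theorem \ref{thm:five}, in Section \ref{sec:five}, is independent of the rest.

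\section{Stable Hamiltonian structures and their fillings}\label{sec:stable}

\subsection{Stable fillings}

Throughout the paper, $S^1=\R/\Z$ and $\T^k=\R^k/\Z^k$. A manifold with a stable Hamiltonian structure $(\lambda,\omega)$ is oriented by $\lambda\wedge\omega^n$. Once this form is known to be a volume form, $\ker\omega$ is a line field. Stability can then be checked by finding a nowhere vanishing vector field $X$ with $\iota_X\omega=0$ and $\iota_X\d\lambda=0$, and the Reeb field is $X/\lambda(X)$.

\begin{definition}\label{def:filling}
Let $(\lambda,\omega)$ be a stable Hamiltonian structure on a closed connected manifold $B$. A \textbf{stable filling} of it is a compact connected symplectic manifold $(W,\Omega)$ with $\partial W=B$, together with a collar $(-4\delta,0]_t\times B$ on which
\[
\Omega=\omega+\d(t\lambda)\,.
\]
\end{definition}

The constant $\delta>0$ can always be decreased. We extend the Reeb field $R$ to the collar independently of $t$. As $\iota_R\omega=\iota_R\d\lambda=0$ and $\lambda(R)=1$, every function $\chi$ of $t$ satisfies
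\begin{equation}\label{eq:collar}
\iota_R\Omega=-\d t\,,\qquad \iota_R\,\d\big(\chi(t)\lambda\big)=-\chi'(t)\,\d t\,.
\end{equation}

\begin{example}\label{exa:product}
Let $(W,\Omega)$ be as above, and let $(Y,\omega_Y)$ be a closed connected symplectic manifold. Then $(W\times Y,\Omega+\omega_Y)$ is a stable filling of $(B\times Y,\lambda,\omega+\omega_Y)$. The Reeb field of the latter is $(R,0)$, so it has a closed orbit exactly when $R$ does.
\end{example}

\subsection{Drift along closed characteristic leaves}

The next lemma describes what happens in Example \ref{exa:product} when $Y$ is a torus and the two-form is no longer a sum. It is the mechanism behind the examples of \cite{Zeh}.

\begin{lemma}\label{lem:drift}
Let $(\alpha,\omega_U)$ be a stable Hamiltonian structure on a $(2m+1)$-manifold $U$, $m\geq 0$, with Reeb field $R$. Let $\beta$ be a closed one-form on $U$. Then
\[
(\alpha\,,\ \omega_U+\d x\wedge\d y+\beta\wedge\d x)
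\]
is a stable Hamiltonian structure on $U\times\T^2_{x,y}$, with Reeb field $R+\beta(R)\,\partial_y$. It is aperiodic if and only if $\int_\gamma\beta$ is irrational for every closed orbit $\gamma$ of $R$.
\end{lemma}

\begin{proof}
The two-form is $\omega=\omega_U+\d x\wedge(\d y-\beta)$. It is closed, and for degree reasons
\[
\alpha\wedge\omega^{m+1}=(m+1)\,\alpha\wedge\omega_U^m\wedge\d x\wedge\d y\,.
\]
The vector field $R+\beta(R)\partial_y$ annihilates $\omega_U$, $\d x$, $\d y-\beta$ and $\d\alpha$, and $\alpha$ is equal to $1$ on it. This proves the first claim.

A closed orbit upstairs projects to a closed orbit of $R$. Over one turn along a closed orbit $\gamma$ of $R$, the coordinate $x$ is constant and $y$ increases by $\int_\gamma\beta$. So the orbits above $\gamma$ close up exactly when this number is rational.
\end{proof}

\subsection{A gluing construction}\label{sec:gluing}

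The construction in \cite[Section 2.5]{CG}, with trivial monodromy, gives a stable Hamiltonian structure on the boundary of $W\times D^2$, where $W$ is a stable filling. The boundary of the disk is a closed orbit, and it produces closed orbits in $W\times S^1$. We now allow an arbitrary stable filling in place of the disk.

For $i=1,2$, let $(W_i,\Omega_i)$ be a stable filling of $(B_i,\lambda_i,\omega_i)$, with Reeb field $R_i$ and collar coordinate $t_i\in(-4\delta,0]$. Fix smooth functions $h,\chi\colon(-4\delta,0]\to[0,\infty)$ such that:
\begin{itemize}
\item[-] $h=0$ on $(-4\delta,-\delta]$, $h'>0$ on $(-\delta,0]$, and $h(0)=1$;
\item[-] $\chi=0$ on $(-4\delta,-3\delta]$, $\chi'\geq0$, and $\chi(t)=t+2\delta$ on $[-\delta,0]$.
\end{itemize}
The functions $h_i=h(t_i)$, the one-forms $\chi(t_i)\lambda_i$ and the vector fields $h'(t_i)R_i$ extend by zero to $W_i$. On $W_1\times W_2$, set
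\[
H=h_1+h_2\,,\qquad \Lambda=\chi(t_1)\lambda_1+\chi(t_2)\lambda_2\,,\qquad\Omega=\Omega_1+\Omega_2\,.
\]

\begin{prop}\label{prop:gluing}
Let $c\in(0,1)$ and $M=H^{-1}(c)$.
\begin{enumerate}
\item\label{it:stable} $M$ is a closed regular level in the interior of $W_1\times W_2$, and $(\Lambda|_M,\Omega|_M)$ is a stable Hamiltonian structure on it.
\item\label{it:orbits} This structure has a closed Reeb orbit if and only if $R_1$ or $R_2$ has one.
\item\label{it:topology} There is a homeomorphism $M\to\partial(W_1\times W_2)$ that is homotopic, in $W_1\times W_2$, to the inclusion of $M$. In particular, $M$ is connected.
\item\label{it:group} If $W_1$ is simply connected, then $\pi_1(M)\cong\pi_1(W_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
As $c<1$, the level $M$ does not meet the boundary. As $c>0$, at each point of $M$ at least one of the numbers $h'(t_i)$ is positive. Hence $c$ is a regular value. Consider the vector field
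\begin{equation}\label{eq:X}
X=h'(t_1)R_1+h'(t_2)R_2\,.
\end{equation}
By \eqref{eq:collar}, and because $\chi'=1$ wherever $h'\neq0$, we have
\[
\iota_X\Omega=-\d H\,,\qquad \iota_X\d\Lambda=-\sum_{i=1}^2h'(t_i)\chi'(t_i)\,\d t_i=-\d H\,.
\]
The first identity says that $X$ is tangent to $M$ and spans the kernel of $\Omega|_M$. The second says that it lies in the kernel of $\d\Lambda|_M$. Moreover $\chi>0$ wherever $h'\neq0$, so that
\[
\Lambda(X)=\chi(t_1)h'(t_1)+\chi(t_2)h'(t_2)>0\quad\text{on }M\,.
\]
This proves Item \ref{it:stable}, and shows that the Reeb field is a positive multiple of $X$.

\medskip

The flow of $X$ is the product of the flows of $h'(t_1)R_1$ and $h'(t_2)R_2$, and these preserve $t_1$ and $t_2$. Suppose that $X$ has a closed orbit in $M$, and choose $i$ such that $h'(t_i)>0$ along it. Its projection to $W_i$ is a closed orbit of a non-zero constant multiple of $R_i$ in a slice $\{t_i\}\times B_i$. Conversely, let $\gamma$ be a closed orbit of, say, $R_1$. Choose $t_1$ with $h(t_1)=c$ and a point $w\in W_2$ outside the collar. Then $(\{t_1\}\times\gamma)\times\{w\}$ is a closed orbit of $X$ in $M$. This proves Item \ref{it:orbits}.

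\medskip

Let $t_*$ be the solution of $h(t_*)=c/2$, and put $W_i'=\{h_i\leq c/2\}\subset W_i$. Write $M=M_1\cup M_2$, with $M_i=M\cap\{h_i\geq c/2\}$. On $M_1$, the point in the second factor lies in $W_2'$, and it determines $t_1$ through the equation $h(t_1)=c-h_2$. Arguing in the same way for $M_2$, we obtain
\[
M_1\cong B_1\times W_2'\,,\qquad M_2\cong W_1'\times B_2\,,\qquad M_1\cap M_2=\{t_1=t_2=t_*\}\cong B_1\times B_2\,.
\]
A homeomorphism $(-4\delta,t_*]\to(-4\delta,0]$ equal to the identity near $-4\delta$ induces homeomorphisms $W_i'\to W_i$. With them, the identifications above glue to a homeomorphism from $M$ to
\[
(B_1\times W_2)\cup(W_1\times B_2)=\partial(W_1\times W_2)\,.
\]
This map changes only the collar coordinates, so linear interpolation in those coordinates joins it to the inclusion. This proves Item \ref{it:topology}.

\medskip

Assume finally that $W_1$ is simply connected. By van Kampen's theorem, $\pi_1(M)$ is the pushout of
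\[
\pi_1(B_1)\times\pi_1(W_2)\ \longleftarrow\ \pi_1(B_1)\times\pi_1(B_2)\ \longrightarrow\ \pi_1(B_2)\,.
\]
The right arrow is surjective with kernel $\pi_1(B_1)$. The pushout is therefore the quotient of $\pi_1(B_1)\times\pi_1(W_2)$ by its first factor, which proves Item \ref{it:group}.
\end{proof}

\section{Aperiodic fillings of the three-torus}\label{sec:blocks}

We now construct the factors to be used in Proposition \ref{prop:gluing}. Let $(\theta,x,y)$ be coordinates on $\T^3$. For $v\in H^2(\T^3;\R)$, we denote by $\varpi_v$ the two-form with constant coefficients that represents $v$.

If $\d\theta\wedge\varpi_v$ is a positive multiple of $\d\theta\wedge\d x\wedge\d y$, then $(\d\theta,\varpi_v)$ is a stable Hamiltonian structure. Its Reeb field is constant, and it is a multiple of the vector $V$ defined by $\varpi_v=\iota_V(\d\theta\wedge\d x\wedge\d y)$. Hence
\begin{equation}\label{eq:rational}
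(\d\theta,\varpi_v)\text{ has a closed orbit}\iff v\text{ is projectively rational.}
\end{equation}

\begin{prop}\label{prop:blocks}
Let $G$ be a finitely presented group. There is a compact connected four-manifold $Z_G$ with $\partial Z_G=\T^3$ and $\pi_1(Z_G)\cong G$ that has the following properties.
\begin{enumerate}
\item\label{it:onto} The restriction $r\colon H^2(Z_G;\R)\to H^2(\T^3;\R)$ is surjective.
\item\label{it:family} There are an open set $\cV\subset H^2(Z_G;\R)$, a collar of the boundary, and symplectic forms $\Omega_a$ with $[\Omega_a]=a$, depending affinely on $a\in\cV$, such that $(Z_G,\Omega_a)$ with this collar is a stable filling of $(\T^3,\d\theta,\varpi_{r(a)})$.
\item\label{it:contains} The open set $r(\cV)$ contains $[\d x\wedge\d y]$.
\end{enumerate}
\end{prop}

We will use two standard facts. The first is Gompf's symplectic sum \cite[Theorem 1.4]{Gom}. Suppose that two symplectic four-manifolds contain, in their interiors, embedded symplectic tori of equal area with trivial normal bundles. Then their fiber sum along these tori has a symplectic form that agrees with the given ones outside small neighborhoods of the tori.

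The second concerns the rational elliptic surface $E(1)$. A regular fiber of it is a symplectic torus with trivial normal bundle and simply connected complement; see \cite[Section 3]{Gom} or \cite[Section 3.1]{GS}. After rescaling the symplectic form, the fiber has any prescribed area.

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
The first step is a variant with boundary of Gompf's realization of fundamental groups \cite[Theorem 4.1]{Gom}.

Let $\Sigma$ be a compact oriented surface with one boundary component, of genus so large that $G$ is the quotient of the free group $\pi_1(\Sigma)$ by the normal closure of finitely many elements $\rho_1,\dots,\rho_l$. Choose an area form $\omega_\Sigma$, equal to $\d t\wedge\d\theta$ on a collar. Equip $P=\Sigma\times\T^2_{x,y}$ with the symplectic form $\omega_\Sigma+\d x\wedge\d y$.

Let $\gamma_0,\dots,\gamma_l\colon S^1\to\Sigma$ be smooth loops away from the collar, with $\gamma_0$ contractible and $\gamma_j$ representing the conjugacy class of $\rho_j$ for $j\geq1$. As $\Sigma$ has dimension two, after a generic perturbation we have $\gamma_i(y)\neq\gamma_j(y)$ for all $y$ and all $i\neq j$. Then
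\[
T_j=\{(\gamma_j(y),x,y)\mid(x,y)\in\T^2\}\,,\qquad j=0,\dots,l\,,
\]
are disjoint embedded tori in $P$. The symplectic form restricts to $\d x\wedge\d y$ on each of them. The normal bundle of $T_j$ is the pullback of $T\Sigma$, so it is trivial.

Let $(Z_G,\Omega)$ be the symplectic sum of $P$ with one copy of $E(1)$ along each $T_j$. Its boundary is $\T^3$, and near the boundary
\[
\Omega=\d t\wedge\d\theta+\d x\wedge\d y\,.
\]
Each piece that is glued in is simply connected. By van Kampen's theorem, $\pi_1(Z_G)$ is thus obtained from the fundamental group of $P\setminus\bigcup_jT_j$ by killing the fundamental groups of the boundaries of the tubular neighborhoods. Killing the meridians gives back $\pi_1(P)=\pi_1(\Sigma)\times\langle x,y\rangle$, where $x$ and $y$ also denote the coordinate loops. The remaining relations are the images of the groups $\pi_1(T_j)$. Hence
\[
\pi_1(Z_G)\cong\big(\pi_1(\Sigma)\times\langle x,y\rangle\big)\big/\langle\!\langle\, x,\ y,\ \rho_1y,\dots,\rho_ly\,\rangle\!\rangle\cong G\,.
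\]

\medskip

Under this isomorphism, the boundary loops $x$ and $y$ are trivial. The boundary loop $\theta$ is a product of commutators, since it is one in $\pi_1(\Sigma)$. So the map $H_1(\T^3;\R)\to H_1(Z_G;\R)$ vanishes. Poincar\'e--Lefschetz duality identifies this map, up to sign, with the connecting homomorphism $H^2(\T^3;\R)\to H^3(Z_G,\T^3;\R)$. Item \ref{it:onto} follows from the exact sequence of the pair.

\medskip

Choose closed two-forms $\sigma_1,\dots,\sigma_b$ whose classes form a basis of $H^2(Z_G;\R)$. On the collar, $\sigma_k$ differs from the pullback of $\varpi_{r([\sigma_k])}$ by an exact form. Subtracting the differential of a cut-off primitive, we can assume that these two forms agree on a smaller collar, for all $k$. For $a=[\Omega]+\sum_k a_k[\sigma_k]$, set
\[
\Omega_a=\Omega+\sum_ka_k\sigma_k\,.
\]
By compactness, $\Omega_a$ is symplectic for $a$ in an open ball $\cV$ around $[\Omega]$. On the smaller collar,
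\[
\Omega_a=\varpi_{r(a)}+\d(t\,\d\theta)\,.
\]
Its square is $2\,\d t\wedge\d\theta\wedge\varpi_{r(a)}$, so $(\d\theta,\varpi_{r(a)})$ is a stable Hamiltonian structure. This gives Item \ref{it:family}. Item \ref{it:contains} holds because $r$ is open and $r([\Omega])=[\d x\wedge\d y]$.
\end{proof}

We write $Z$ for the manifold $Z_G$ associated with the trivial group. Taking $\Sigma$ to be a disk, it is the complement of a neighborhood of a fiber in $E(1)$.

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon$ be a small irrational number, and consider on $\T^3$ the form
\[
\varpi=\d x\wedge\d y+\varepsilon\,\d\theta\wedge\d x\,.
\]
By Lemma \ref{lem:drift}, applied to $U=S^1_\theta$ and $\beta=\varepsilon\,\d\theta$, the structure $(\d\theta,\varpi)$ is aperiodic, with Reeb field $\partial_\theta+\varepsilon\partial_y$. By Proposition \ref{prop:blocks}, if $\varepsilon$ is small enough, both $Z$ and $Z_G$ carry symplectic forms that make them stable fillings of $(\T^3,\d\theta,\varpi)$. Set
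\[
W_1=Z\,,\qquad W_2=Z_G\times\CP^{n-3}\,,
\]
where the projective space has its Fubini--Study form and is a point if $n=3$. By Example \ref{exa:product}, $W_2$ is also a stable filling of an aperiodic structure.

Apply Proposition \ref{prop:gluing}. It gives a closed connected manifold $M$ with an aperiodic stable Hamiltonian structure. Its dimension is $4+(2n-2)-1=2n+1$. As $W_1$ is simply connected, $\pi_1(M)\cong\pi_1(W_2)\cong G$.
\end{proof}

\begin{remark}\label{rmk:split}
The split model can be seen explicitly in $M$. Where one of the two factors lies outside its collar, $\lambda$ is a constant multiple of $\d\theta_1$ or $\d\theta_2$, so $\ker\lambda$ is a foliation. The rest of $M$ is a product $U\times Y$, with
\[
U=\{h(t_1)+h(t_2)=c\}\times\T^2_{\theta_1,\theta_2}\,,\qquad Y=\T^2_{x_1,y_1}\times\T^2_{x_2,y_2}\times\CP^{n-3}\,.
\]
There $\lambda$ is the pullback of $\alpha=\chi(t_1)\d\theta_1+\chi(t_2)\d\theta_2$. Parametrize the arc in the definition of $U$ by $s$, so that $\dot t_1\leq0\leq\dot t_2$. Then
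\[
\alpha\wedge\d\alpha=\big(\chi(t_1)\chi'(t_2)\,\dot t_2-\chi(t_2)\chi'(t_1)\,\dot t_1\big)\,\d\theta_1\wedge\d s\wedge\d\theta_2\,.
\]
The coefficient is non-negative, and it is positive where $t_1,t_2\geq-\delta$. On that region, $\ker\lambda$ is a split confoliation. The Reeb field of its contact factor takes every positive slope in $\T^2_{\theta_1,\theta_2}$, so it has infinitely many tori of closed orbits. All of them are opened up by the term $\varepsilon(\d\theta_1\wedge\d x_1+\d\theta_2\wedge\d x_2)$, which is the obstruction to transverse exactness.
\end{remark}

\begin{remark}
It is essential that the two halves of $M$ use different tori. Indeed, by a standard moment map argument, a Reeb field $R$ that preserves a Riemannian metric on a closed manifold with $b_1=0$ has a closed orbit. To see this, note that the closure of its flow is a torus of isometries preserving $R$ and $\omega$. Choose a generator $V$ of a circle subgroup, so close to $R$ that it has no zeros. The form $\iota_V\omega$ is closed, hence exact. At a maximum of a primitive, $V$ lies in $\ker\omega$. The circle through this point is then everywhere tangent to $R$.
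\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Varying the cohomology class}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $W_1=Z$, $W_2=Z\times\CP^{n-3}$ and $W=W_1\times W_2$. Let $M\subset W$ be the simply connected level given by Proposition \ref{prop:gluing}.

Since $Z$ is simply connected and has connected boundary, $H^k(Z,\partial Z;\R)=0$ for $k\leq1$. By the K\"unneth formula, $H^k(W,\partial W;\R)=0$ for $k\leq3$. Item \ref{it:topology} of Proposition \ref{prop:gluing} then shows that restriction is an isomorphism, defined over $\Q$,
\[
H^2(Z;\R)\oplus H^2(Z;\R)\oplus H^2(\CP^{n-3};\R)=H^2(W;\R)\longrightarrow H^2(M;\R)\,.
\]
We write $a=(a_1,a_2,a_3)$ accordingly. Let $\cU$ be the set of classes for which $a_1,a_2\in\cV$ and, if $n>3$, $a_3$ is a positive multiple of the Fubini--Study class. Define $r_i(a)=r(a_i)\in H^2(\T^3;\R)\cong\R^3$ for $i=1,2$. These maps are surjective by Proposition \ref{prop:blocks}.

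Let $\omega_a$ be the restriction to $M$ of the sum of $\Omega_{a_1}$, $\Omega_{a_2}$ and the multiple of the Fubini--Study form in the class $a_3$. The collars and the forms $\d\theta_i$ do not depend on $a$, so neither do $M$ and $\lambda=\Lambda|_M$. The first two items now follow from Proposition \ref{prop:gluing} and \eqref{eq:rational}.

For the third, start from any rational class $a\in\cU$. The vectors $r_1(a)$ and $r_2(a)$ are non-zero. Choose a rational class $a'$ such that $r_i(a')$ is linearly independent of $r_i(a)$ for $i=1,2$. Let $\varepsilon$ be small and irrational. A rational linear form that vanishes on $r_i(a+\varepsilon a')$ vanishes on both $r_i(a)$ and $r_i(a')$. Hence $r_i(a+\varepsilon a')$ is not projectively rational, and the structure associated with $a+\varepsilon a'$ is aperiodic. The periods of this class span $\Q+\varepsilon\Q$ over $\Q$. Rational classes are dense in $\cU$, so we are done.
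\end{proof}

\subsection{Energy levels in closed symplectic manifolds}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
Equip $Z$ with the symplectic form used in Section \ref{sec:proof}, which equals $\d t\wedge\d\theta+\varpi$ on the collar. This form is invariant under
\[
(t,\theta,x,y)\longmapsto(-t,-\theta,-x,-y)\,.
\]
Using this map to glue two copies of $Z$, we obtain a closed symplectic four-manifold $\widehat Z$. It is simply connected by van Kampen's theorem.

Extend the function $h(t)$ from the first copy to a smooth function $\hat h$ on $\widehat Z$ that is at least $1$ on the second copy. On the closed simply connected symplectic manifold $\widehat Z\times\widehat Z\times\CP^{n-3}$, with $n\geq3$, set $H(z_1,z_2,w)=\hat h(z_1)+\hat h(z_2)$. For $c\in(0,1)$, the level $H^{-1}(c)$ is contained in $Z\times Z\times\CP^{n-3}$, where it is the hypersurface of Proposition \ref{prop:gluing}. It therefore has all the stated properties.
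\end{proof}

\section{An example in dimension five}\label{sec:five}

This section proves Theorem \ref{thm:five}. We begin with an aperiodic structure on a $\T^4$-bundle over the circle, in the spirit of the torus bundle examples of \cite{HT}. We arrange that on an open set its flow is tangent to a $\T^3$-factor, and we then add a handle to the complementary surface.

\subsection{A torus bundle}

Let $A\in\mathrm{SL}_2(\Z)$ have eigenvalues $\kappa>1$ and $\kappa^{-1}$. Choose linearly independent constant one-forms $u,s$ on $\T^2$ with $A^*u=\kappa u$ and $A^*s=\kappa^{-1}s$, and let $e^u,e^s$ be the dual vector fields. As $\kappa$ is irrational, both have irrational slope. On $\T^2\times\T^2$, subscripts will indicate the factor.

Let $M_0$ be the quotient of $\R\times\T^2\times\T^2$ by
\[
\Phi(\tau,z_1,z_2)=(\tau+1,Az_1,Az_2)\,.
\]
Put $f(\tau)=\kappa^\tau$. Choose a smooth function $g>0$ with $g'\leq0$ and $g(\tau+1)=\kappa^{-1}g(\tau)$, which is equal to a constant $g_0$ on $I=[0,\frac12]$. The forms and the vector field
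\[
\lambda_0=f\,s_1+g\,u_2\,,\qquad\omega_0=u_1\wedge s_2+\d\lambda_0\,,\qquad X_0=f'\,e^u_2-g'\,e^s_1
\]
are $\Phi$-invariant, so they descend to $M_0$.

\begin{lemma}\label{lem:bundle}
The pair $(\lambda_0,\omega_0)$ is an aperiodic stable Hamiltonian structure on $M_0$, and $X_0$ spans $\ker\omega_0$. Moreover, $b_1(M_0)=1$.
\end{lemma}

\begin{proof}
We have $\d\lambda_0=\d\tau\wedge(f's_1+g'u_2)$, and therefore
\[
\lambda_0\wedge\omega_0^2=2\,(gf'-fg')\,\d\tau\wedge s_1\wedge u_2\wedge u_1\wedge s_2\,.
\]
This is a volume form, because $gf'>0$ and $fg'\leq0$. The vector field $X_0$ annihilates $\d\tau$, $u_1$, $s_2$ and $f's_1+g'u_2$. So it lies in the kernels of $\d\lambda_0$ and $\omega_0$.

It is tangent to the fibers $\{\tau\}\times\T^2\times\T^2$, which embed in $M_0$. On each of them, it projects to the irrational vector field $f'(\tau)e^u$ of the second torus. Hence it has no closed orbit. The last claim holds because $1$ is not an eigenvalue of the monodromy on $H_1(\T^4;\Q)$.
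\end{proof}

\subsection{Adding a handle}

Let $(p,q)$ be the standard coordinates on the first torus. The coefficient $u_q$ of $\d q$ in $u_1$ is non-zero, since $\ker u$ has irrational slope. We write the part of $M_0$ over $I$ as
\[
F\times\T^3\,,\qquad F=I\times S^1_p\,,\qquad\T^3=S^1_q\times\T^2\,.
\]
On this region, $X_0$ is a multiple of $e^u_2$ and $\d\lambda_0=\d f\wedge s_1$. The restriction of $\lambda_0\wedge\omega_0$ to every slice $\{\mathrm{pt}\}\times\T^3$ is the same volume form,
\begin{equation}\label{eq:vol}
\vol=g_0u_q\;u_2\wedge\d q\wedge s_2\,.
\end{equation}
We orient $\T^3$ by $\vol$, and we orient $F$ so that the product orientation is the one given by $\lambda_0\wedge\omega_0^2$.

Let $D\subset F$ be a small open disk whose closure lies in the interior of $F$. Let $F'=(F\setminus D)\cup T^\circ$ be the oriented surface obtained by replacing $D$ with a compact surface $T^\circ$ of genus one with one boundary component. Define
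\[
M=\big(M_0\setminus(D\times\T^3)\big)\cup\big(T^\circ\times\T^3\big)\,.
\]
As the disk is contractible, there is a smooth map $\pi\colon F'\to F$ that is the identity outside a compact subset $K$ of the interior of $F'$, with $T^\circ\subset K$. Let $\Pi\colon M\to M_0$ be $\pi\times\mathrm{id}$ on $F'\times\T^3$ and the identity elsewhere.

Choose a non-negative two-form $\nu$ on $F'$ that is positive on $K$ and has compact support in the interior. Its pullback to $F'\times\T^3$ extends by zero to a closed form on $M$, still denoted by $\nu$. As in Thurston's construction of symplectic forms on fibrations \cite{Thu}, we add a large multiple of it.

\begin{lemma}\label{lem:handle}
For $C>0$ large enough, the pair
\[
\lambda=\Pi^*\lambda_0\,,\qquad\omega=\Pi^*\omega_0+C\nu
\]
is an aperiodic stable Hamiltonian structure on $M$.
\end{lemma}

\begin{proof}
Outside $F'\times\T^3$, the pair coincides with $(\lambda_0,\omega_0)$. On $F'\times\T^3$ we have $\nu^2=0$, and the product of $\nu$ with a form only depends on the restrictions of that form to the slices $\{\mathrm{pt}\}\times\T^3$. By \eqref{eq:vol},
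\[
\lambda\wedge\omega^2=\Pi^*(\lambda_0\wedge\omega_0^2)+2C\,\nu\wedge\vol\,.
\]
The second term is non-negative everywhere. Outside $K\times\T^3$, the first term is positive. On the compact set $K\times\T^3$, the second term is positive, and it dominates the first for $C$ large. So $\lambda\wedge\omega^2$ is a volume form.

The vector field $e^u_2$ is tangent to the $\T^3$-factor. It is thus defined on $F'\times\T^3$, where it is $\Pi$-related to the vector field of the same name on $F\times\T^3$. It follows that it annihilates $\Pi^*\omega_0$ and $\d\lambda=\Pi^*\d\lambda_0$. It also annihilates $\nu$, and so the pair is stable.

The same observation shows that $\Pi$ sends Reeb orbits of $(\lambda,\omega)$, by local diffeomorphisms, to orbits of $X_0$. By Lemma \ref{lem:bundle}, none of them is closed.
\end{proof}

\subsection{The manifold does not fiber}

\begin{lemma}\label{lem:wedge}
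There is a continuous map $j\colon M\to S^1\vee\T^2$ such that $j_*$ is surjective on fundamental groups, and every homomorphism $\pi_1(M)\to\Z$ factors through $j_*$.
\end{lemma}

\begin{proof}
Write $N=M_0\setminus(D\times\T^3)$. On $N$, let $j$ be the bundle projection $\tau\colon M_0\to S^1$, followed by a degree-one map of the circle that collapses the arc $I$ to the wedge point. On $T^\circ\times\T^3$, let $j$ be the projection to $T^\circ/\partial T^\circ\cong\T^2$. Both maps send the connected common boundary to the wedge point, so $j$ is well defined.

The map $\pi_1(N)\to\pi_1(M_0)$ is surjective, because we removed a tubular neighborhood of a submanifold of codimension two. The map $\pi_1(T^\circ)\to\pi_1(\T^2)$ is surjective too. Hence so is $j_*$.

The group $H_1(M;\Q)$ is generated by the images of $H_1(N;\Q)$ and $H_1(T^\circ\times\T^3;\Q)$. The latter is generated by two loops in $T^\circ$ and by loops in $\T^3$, which also lie in $N$. The kernel of the surjection $H_1(N;\Q)\to H_1(M_0;\Q)$ is generated by the meridian $\partial D\times\{\mathrm{pt}\}$, which bounds a copy of $T^\circ$ in $M$. Therefore
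\[
b_1(M)\leq b_1(M_0)+2=3\,.
\]
As $j_*$ is surjective and $b_1(S^1\vee\T^2)=3$, the map $j$ induces an isomorphism on $H_1(\,\cdot\,;\Q)$. So every homomorphism $\pi_1(M)\to\Z$ vanishes on $\ker j_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Lemma \ref{lem:handle}, it remains to show that $M$ does not fiber over the circle. Suppose that it does. The fibers are compact, so there is an epimorphism $\pi_1(M)\to\Z$ with finitely generated kernel. By Lemma \ref{lem:wedge}, it induces an epimorphism $\pi_1(S^1\vee\T^2)\to\Z$. The kernel of the latter is a quotient of the kernel of the former, so it is finitely generated as well. The corresponding infinite cyclic cover $L$ of $S^1\vee\T^2$ then satisfies $\dim_\Q H_1(L;\Q)<\infty$.

On the other hand, $S^1\vee\T^2$ has one $0$-cell, three $1$-cells and one $2$-cell. The cellular chain complex of $L$ thus consists of free $\Q[z^{\pm1}]$-modules of ranks $1$, $3$ and $1$. Its first homology has rank at least $3-1-1=1$ over $\Q[z^{\pm1}]$, and so it has infinite dimension over $\Q$. This is a contradiction.
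\end{proof}

\begin{remark}
By Tischler's theorem \cite{Tis}, $M$ has no nowhere vanishing closed one-form at all. Its first Betti number is nevertheless positive, and we do not know whether an aperiodic stable Hamiltonian structure can exist on a closed five-manifold with $b_1=0$.
\end{remark}

\begin{thebibliography}{BEHWZ03}

\bibitem[BEHWZ03]{BEHWZ}
F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder.
Compactness results in symplectic field theory.
\emph{Geom. Topol.} 7 (2003), 799--888.

\bibitem[CG24]{CG}
R.~Cardona and F.~Gironella.
Fillability obstructions for high-dimensional confoliations.
arXiv preprint, 2024.

\bibitem[CV15]{CV}
K.~Cieliebak and E.~Volkov.
First steps in stable Hamiltonian topology.
\emph{J. Eur. Math. Soc.} 17 (2015), 321--404.

\bibitem[Eli04]{Eli}
Y.~Eliashberg.
A few remarks about symplectic filling.
\emph{Geom. Topol.} 8 (2004), 277--293.

\bibitem[Gin95]{Gin95}
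V.~L. Ginzburg.
An embedding $S^{2n-1}\to\R^{2n}$, $2n-1\geq7$, whose Hamiltonian flow has no periodic trajectories.
\emph{Internat. Math. Res. Notices} (1995), no.~2, 83--98.

\bibitem[Gin97]{Gin97}
V.~L. Ginzburg.
A smooth counterexample to the Hamiltonian Seifert conjecture in $\R^6$.
\emph{Internat. Math. Res. Notices} (1997), no.~13, 641--650.

\bibitem[Gom95]{Gom}
R.~E. Gompf.
A new construction of symplectic manifolds.
\emph{Ann. of Math. (2)} 142 (1995), 527--595.

\bibitem[GS99]{GS}
R.~E. Gompf and A.~I. Stipsicz.
\emph{4-manifolds and Kirby calculus}.
Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem[Her99]{Her}
M.~R. Herman.
Examples of compact hypersurfaces in $\R^{2p}$, $2p\geq6$, with no periodic orbits.
In \emph{Hamiltonian systems with three or more degrees of freedom}, Kluwer, 1999.

\bibitem[HT09]{HT}
M.~Hutchings and C.~H. Taubes.
The Weinstein conjecture for stable Hamiltonian structures.
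\emph{Geom. Topol.} 13 (2009), 901--941.

\bibitem[HZ94]{HZ}
H.~Hofer and E.~Zehnder.
\emph{Symplectic invariants and Hamiltonian dynamics}.
Birkh\"auser, 1994.

\bibitem[Tau07]{Tau}
C.~H. Taubes.
The Seiberg--Witten equations and the Weinstein conjecture.
\emph{Geom. Topol.} 11 (2007), 2117--2202.

\bibitem[Thu76]{Thu}
W.~P. Thurston.
Some simple examples of symplectic manifolds.
\emph{Proc. Amer. Math. Soc.} 55 (1976), 467--468.

\bibitem[Tis70]{Tis}
D.~Tischler.
On fibering certain foliated manifolds over $S^1$.
\emph{Topology} 9 (1970), 153--154.

\bibitem[Ush12]{Ush}
M.~Usher.
Many closed symplectic manifolds with infinite Hofer--Zehnder capacity.
\emph{Trans. Amer. Math. Soc.} 364 (2012), 5913--5943.

\bibitem[Wei79]{Wei}
A.~Weinstein.
On the hypotheses of Rabinowitz' periodic orbit theorems.
\emph{J. Differential Equations} 33 (1979), 353--358.

\bibitem[Zeh87]{Zeh}
E.~Zehnder.
Remarks on periodic solutions on hypersurfaces.
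In \emph{Periodic solutions of Hamiltonian systems and related topics}, Reidel, 1987, 267--279.

\end{thebibliography}

\end{document}
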